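\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\RB}{\R_{\rm Bohr}}

\begin{document}

\title{Mathematical structure of loop quantum cosmology\\ beyond analytic edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kinematics of isotropic loop quantum cosmology rests on the Bohr compactification of the real line and on a triad operator with pure point spectrum. This structure was derived from straight edges, and residual diffeomorphism invariance is known to enforce it when all analytic edges are admitted. We find the exact H\"older exponent at which it breaks down. For edges of class $C^{1,\alpha}$ with $\alpha>1/2$, the invariant state is unique and gives the Bohr representation. For $\alpha\le 1/2$ there are $2^{2^{\aleph_0}}$ invariant states, and in every one of them the triad has absolutely continuous spectrum filling the real line. We also identify the quantum configuration spaces for edges of finite total curvature and for all rectifiable paths.
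\end{abstract}

\section{Introduction}
\label{s1}

A loop quantization begins with a choice of edges. The holonomies along them generate the configuration algebra, which determines the quantum configuration space and restricts the possible Hilbert spaces. In full loop quantum gravity the edges are usually analytic or semianalytic, and in the latter setting diffeomorphism invariance selects a unique state \cite{lost}. The choice may seem merely technical, since the kinematical measure also exists for smooth \cite{bs} and even for $C^1$ paths \cite{hyph}. Isotropic cosmology is simple enough for one to test whether it is.

Ashtekar, Bojowald and Lewandowski \cite{abl} built the kinematics of this model from straight edges. Holonomies are then almost periodic functions of the connection component $c$, the quantum configuration space is the Bohr compactification $\RB$, and the triad $\hat p$ has a basis of normalizable eigenvectors. They traced the differences from geometrodynamics to this discreteness. Later work strengthened the framework in two directions. First, curved edges were included. Their holonomies need not be almost periodic \cite{bf}, but Fleischhack \cite{f} showed that analytic edges generate exactly $\AP\oplus C_0$, the sums of almost periodic functions and functions vanishing at infinity. Engle \cite{e} used this to embed the model in the full theory. Second, the representation was shown to be unique. Following results on Bianchi I models \cite{ac} and on invariant measures \cite{h,eh}, Engle, Hanusch and Thiemann \cite{eht} proved that Fleischhack's algebra admits just one state invariant under the residual diffeomorphisms, and that this state leads back to the representation of \cite{abl}. To our knowledge, this is the most general uniqueness theorem for the isotropic model.

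These theorems all depend on the decomposition $\AP\oplus C_0$, and so they leave three questions open. How does the configuration space change when the edges are less regular? Does uniqueness survive the loss of the decomposition? And is the discreteness of the triad a consequence of holonomies and invariance alone, or also of the regularity assumed for the edges? We will establish the following results. The algebras and states involved are defined in section \ref{s3}.

\begin{itemize}
\item[(I)] \emph{Edges with absolutely continuous tangent generate $\AP\oplus C_0$. Edges of finite total curvature generate the uniform closure of the Fourier transforms of finite measures. Rectifiable paths generate all bounded uniformly continuous functions. For every $\alpha<1$, the algebra generated by $C^{1,\alpha}$ edges is strictly larger than $\AP\oplus C_0$.}

\item[(II)] \emph{For $C^{1,\alpha}$ edges with $\alpha>1/2$ there is exactly one invariant state. Its Hilbert space and triad operator are those of \cite{abl}, and every holonomy acts by an explicit trigonometric polynomial.}

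\item[(III)] \emph{For $C^{1,\alpha}$ edges with $\alpha\le1/2$, and likewise for $C^1$ edges and for rectifiable paths, there are exactly $2^{2^{\aleph_0}}$ invariant states, and as many inequivalent representations arise from them. In the representation of every invariant state, the absolutely continuous spectrum of $\hat p$ is the whole real line.}
\end{itemize}

Our analysis is kinematical; we do not address the Hamiltonian constraint. Section \ref{s2} describes the phase space and its holonomies. Section \ref{s3} sets up the quantum algebra and proves (I). Section \ref{s4} proves (II) and (III), with one asymptotic calculation deferred to the appendix. Section \ref{s5} discusses the results.

\section{Phase space}
\label{s2}

We consider the spatially flat isotropic model on $\R^3$, with the conventions of \cite{abl}. Fiducial lengths are measured in units of the side of the elementary cell. The connection is $A=c\,dx^i\tau_i$, where $2i\tau_i=\sigma_i$ are the Pauli matrices, and the triad variable $p$ satisfies $\{c,p\}=8\pi\gamma G/3$. The residual diffeomorphisms are the dilations of $\R^3$. Following \cite{eht}, we let them act on the cell as well, so that $(c,p)\mapsto(c/\lambda,\lambda p)$ for $\lambda>0$.

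Let $e$ be a rectifiable path of length $L$, parametrized by arc length, with unit tangent $T(t)$. Its holonomy is $h_e(c)=h(L,c)$, where
\begin{equation}\label{hol}
\partial_t h(t,c)=-\frac{ic}{2}\,\big(T(t)\cdot\sigma\big)\,h(t,c),\qquad h(0,c)=1 .
\end{equation}
We will need three properties of this equation. First, $h_e$ is an entire function, $\SU$-valued on the real line, with
\begin{equation}\label{bounds}
\|h_e(z)\|\le e^{L|\mathrm{Im}\,z|/2},\qquad \|\partial_c^nh_e(c)\|\le (L/2)^n\quad(c\in\R).
\end{equation}
Second, $h_e(\lambda c)=h_{\lambda e}(c)$, where $\lambda e$ is the dilated path. Third, a shift of $c$ amounts to a change of path, a transformation familiar from the theory of soliton surfaces \cite{sym}. For real $s$, let $e_s$ be the path whose tangent is given by $T_s\cdot\sigma=h(t,s)^{-1}(T\cdot\sigma)h(t,s)$. Differentiating $h(t,s)^{-1}h(t,c+s)$ with respect to $t$ gives
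\begin{equation}\label{shift}
h_e(c+s)=h_e(s)\,h_{e_s}(c).
\end{equation}

Planar edges will supply our examples. Put $R(\theta)=\exp(\theta\tau_2)$, a real matrix. If $T=(\sin\theta,0,\cos\theta)$, then $T\cdot\sigma=R(\theta)\sigma_3R(\theta)^{-1}$. For such an edge we define
\begin{equation}\label{b}
b(c)=\big[R(\theta(L))^{-1}\,h_e(c)\,R(\theta(0))\big]_{21}.
\end{equation}
This is a linear combination of matrix elements of $h_e$, with $|b|\le1$ and $b(-c)=\overline{b(c)}$. It is the amplitude for a spinor, initially aligned with the tangent, to end up anti-aligned.

\section{Quantization: Kinematics}
\label{s3}

\subsection{Elementary variables}
\label{s3.1}

A class $\E$ of edges is specified by the regularity of $T$. We require $T$ to be, piecewise, either H\"older continuous with exponent $\alpha\in(0,1]$ (the class $\E_\alpha$ of $C^{1,\alpha}$ edges), or absolutely continuous, or of bounded variation (finite total curvature), or continuous, or merely measurable (rectifiable paths). Self-intersections are allowed. Since $h(t,s)$ is Lipschitz in $t$, each class is preserved by $e\mapsto e_s$.

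Let $\C(\E)$ be the $C^\star$-algebra generated by the matrix elements of $h_e$, $e\in\E$. The quantum configuration space is its Gel'fand spectrum. By section \ref{s2}, $\C(\E)$ is invariant under translations and dilations of $c$, and
\[
\AP\subset\C(\E)\subset\BUC,
\]
where $\BUC$ is the algebra of bounded uniformly continuous functions on $\R$.

As in \cite{eht}, let $\D$ consist of the smooth functions which, together with all their derivatives, lie in $\C(\E)$. By (\ref{bounds}) and translation invariance, $\D$ contains the matrix elements of all holonomies, so it is dense in $\C(\E)$. The holonomy-flux algebra $\Alg(\E)$ is the $\star$-algebra generated by $\D$ and $\hat p=\hat p^\star$, subject to
\begin{equation}
[\hat p,f]=-if' .
\end{equation}
Here $\hat p$ is measured in units of $8\pi\gamma G\hbar/3$. Dilations act by $f(c)\mapsto f(c/\lambda)$ and $\hat p\mapsto\lambda\hat p$.

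\subsection{Quantum configuration spaces}
\label{s3.2}

We now prove (I), in order of decreasing regularity.

Suppose $T$ is absolutely continuous. Choose an absolutely continuous $G(t)\in\SU$ with $T\cdot\sigma=G\sigma_3G^{-1}$, for instance by solving $G'=((T\times T')\cdot\tau)\,G$. Then $U=G(t)^{-1}h(t,c)G(0)$ satisfies $U'=(c\tau_3+N)U$, where $N=-G^{-1}G'$ is integrable. Replacing $N$ by another $\mathrm{su}(2)$-valued function $\tilde N$ changes $U$ by at most $\|N-\tilde N\|_{L^1}$, uniformly in $c$. Polynomial $\tilde N$ are dense and correspond to analytic edges. Hence these edges generate the same algebra as analytic ones, which is $\AP\oplus C_0$ by \cite{f}.

Next, let $T$ have finite total variation $V$. For a polygon with successive directions $T_1,\dots,T_n$ and lengths $\ell_1,\dots,\ell_n$,
\begin{equation}\label{poly}
h_e=G_n\,e^{c\ell_n\tau_3}\,(G_n^{-1}G_{n-1})\,e^{c\ell_{n-1}\tau_3}\cdots e^{c\ell_1\tau_3}\,G_1^{-1},
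\end{equation}
and the frames can be chosen so that $\|G_i^{-1}G_{i-1}-1\|\le|T_i-T_{i-1}|$. Measure a trigonometric polynomial by the sum of the moduli of its coefficients, and a matrix of such polynomials by its largest column sum. In this submultiplicative norm the diagonal factors have norm one, so $h_e$ has norm at most $4e^{2V}$. A general $T$ is an $L^1$ limit of step functions of no greater variation. By weak compactness, the entries of $h_e$ are therefore Fourier transforms of finite measures on $[-L/2,L/2]$.

For the converse, let $\mu$ be a real finite measure on $[0,L]$ with no atom at $0$, and take the planar edge with $\theta(t)=\varepsilon\mu([0,t])$. If $\mu$ is a finite sum of atoms, expanding (\ref{poly}) gives
\begin{equation}\label{lin}
b(c)=-\frac{\varepsilon}{2}\int e^{ic(L/2-t)}\,d\mu(t)+O(\varepsilon^2\|\mu\|^2)
\end{equation}
for $\varepsilon\|\mu\|\le1$, with an absolute constant in the error. Approximation by atomic measures, at each fixed $c$, extends this to all $\mu$. Thus $b/\varepsilon$ converges uniformly as $\varepsilon\to0$, and the Fourier transform $\hat\mu$ lies in the algebra. Translates of such measures span a norm dense subspace of all finite measures. The algebra is therefore the uniform closure of their Fourier transforms, and its spectrum is the Eberlein compactification of $\R$.

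The same formula applies to $\E_\alpha$ with $\alpha<1$. Let $\mu$ be the natural measure on the numbers in $[0,1]$ whose expansion in base $q$ omits one digit. Its distribution function is H\"older with exponent $\log(q-1)/\log q$, which exceeds $\alpha$ for large $q$. So $\hat\mu\in\C(\E_\alpha)$. Now $\mu$ is invariant under $t\mapsto qt \bmod 1$ and is not Lebesgue measure. Hence there is an integer $n\ne0$ with $\hat\mu(2\pi nq^l)=\hat\mu(2\pi n)\neq0$ for all $l\ge0$, and $\hat\mu\notin C_0$. But $\mu$ has no atoms, so by Wiener's theorem $|\hat\mu|^2$ has average zero, and an almost periodic part of $\hat\mu$ would have to vanish. Thus $\hat\mu\notin\AP\oplus C_0$.

Finally, consider rectifiable paths. We use two classical theorems, and write $f^*(z)=\overline{f(\bar z)}$.
\begin{itemize}
\item An entire function of exponential type at most $L$, bounded and non-negative on $\R$, equals $aa^*$ with $a$ entire of type at most $L/2$ (Akhiezer; \cite[Theorem 7.5.1]{boas}).
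\item An entire matrix function $\Theta$, unitary on $\R$ and contractive in the upper half plane, with $\Theta(0)=1$, equals $Y(\ell,z)$ for some $\ell\ge0$. Here $\partial_tY=izP(t)Y$ and $Y(0,z)=1$, with $P$ measurable, $P\ge0$ and $\mathrm{tr}\,P=1$ (Potapov \cite{pot}).
\end{itemize}
Let $f$ be entire of type at most $L/2$, with $|f|\le1/2$ on $\R$. Factor $1-ff^*=aa^*$ and put
\[
H=\begin{pmatrix}a&-f^*\\ f&a^*\end{pmatrix},\qquad \Theta(z)=e^{izL/2}H(z)H(0)^{-1}.
\]
Then $H$ is $\SU$-valued on $\R$, and $\Theta$ is contractive in the upper half plane by the Phragm\'en--Lindel\"of principle. Apply Potapov's theorem. Determinants show that $\ell=L$, and we can write $P=(1-X\cdot\sigma)/2$ with $|X|\le1$. Now $e^{-izt/2}Y$ solves (\ref{hol}) with $X$ in place of $T$. Therefore $H(z)H(0)^{-1}$ is the holonomy along the Lipschitz path with velocity $X$, and $f$ lies in the algebra. Convolution with Fej\'er kernels shows that multiples of such $f$ are dense in $\BUC$. So the algebra is all of $\BUC$, and its spectrum is the uniform (Samuel) compactification of $\R$. This completes the proof of (I).

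\subsection{Invariant states}
\label{s3.3}

A state on $\Alg(\E)$ is a normalized positive linear functional. It is \emph{invariant} if dilations preserve it. By an \emph{invariant mean} we will understand a state $m$ on $\C(\E)$, or on $\BUC$, that is invariant under both translations and dilations of $c$. The two notions are equivalent. The argument is essentially that of \cite{eht}; we include it because our algebras are larger.

Let $\omega$ be invariant. For real $f\in\D$ and $M>\|f\|_\infty$, the functions $\sqrt{M\pm f}$ belong to $\D$. Hence $|\omega(f)|\le\|f\|_\infty$, and $\omega|_\D$ extends to a dilation invariant state $m$ on $\C(\E)$. Since $\omega(\hat p^2)=\lambda^2\omega(\hat p^2)$, this number vanishes, and the Cauchy--Schwarz inequality gives $\omega(a\hat p)=\omega(\hat pa)=0$ for all $a$. Consequently
\begin{equation}\label{state}
\omega\Big(\sum_k f_k\,\hat p^k\Big)=m(f_0),\qquad m(f')=0 .
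\end{equation}
As $f(c+s)-f(c)$ is the derivative of $\int_0^sf(c+u)\,du\in\D$, the state $m$ is translation invariant. Conversely, an invariant mean makes $-i\,d/dc$ symmetric for the product $\langle f,g\rangle=m(\bar fg)$, so (\ref{state}) defines an invariant state.

The Gel'fand--Naimark--Segal Hilbert space is thus $L^2(m)$, the completion of $\D$ modulo null vectors. Functions act by multiplication. Translations form a strongly continuous unitary group which preserves $\D$, so $\hat p$ is essentially self-adjoint on $\D$ and $(e^{is\hat p}f)(c)=f(c+s)$. Dilations are unitarily implemented.

We will repeatedly use the fact that, for real $f$,
\begin{equation}\label{limsup}
m(f)\le\limsup_{|c|\to\infty}f(c).
\end{equation}
To see this, replace $f$ by the average of many widely separated translates. The mean is unchanged, while the supremum exceeds the right side by as little as we please.

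\emph{Remark}: For edges of finite total curvature, uniqueness already follows from (I). The averages of $\hat\mu(c+s)$ over $|s|\le y$ converge to $\mu(\{0\})$ uniformly in $c$, so translation invariance fixes $m$. By Wiener's theorem the continuous part of $\mu$ gives a null vector, and the Bohr representation results. H\"older tangents require a different argument.

\section{Invariant representations: The threshold $\alpha=1/2$}
\label{s4}

\subsection{Holonomies at large connection}
\label{s4.1}

Let $e$ be an edge whose tangent is H\"older with exponent $\alpha>1/2$ on all of $[0,L]$. We will show that there is a matrix $k_e\in\SU$ such that
\begin{equation}\label{key}
h_e^\infty(c):=k_e\exp\big(cL\,T(0)\cdot\tau\big)\quad\text{satisfies}\quad
\frac1y\int_{-y}^{y}\|h_e-h_e^\infty\|^2\,dc\le Cy^{1-2\alpha}
\end{equation}
for $y\ge1$. In this sub-section $C$ denotes constants depending only on $e$. The strategy is to continue $c$ to the imaginary axis, where (\ref{hol}) is dissipative, and to return to the real axis by the Poisson formula.\footnote{At imaginary $c$, (\ref{hol}) is the hyperbolic development that Hambly and Lyons \cite{hl} and Lyons and Xu \cite{lx} use to recover the length and direction of a path. Oscillations of the coefficients of a canonical system are related to real-axis integrals, in a similar spirit, in \cite{bd}.}

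For large $n$, let $T_n$ be the curve on the unit sphere which agrees with $T$ at the points $lL/n$, $l=0,\dots,n$, and follows shortest geodesics at constant speed in between. Then $|T_n-T|\le Cn^{-\alpha}$ and $|T_n'|\le Cn^{1-\alpha}$. Define parallel transport along $T_n$ by
\[
G'=\big((T_n\times T_n')\cdot\tau\big)G,\qquad G(0)=1,\qquad k_n:=G(L).
\]
Choose a unit spinor $u$ with $(T(0)\cdot\sigma)u=u$. Put $v(t)=G(t)u$, and let $P(t)=(1-T(t)\cdot\sigma)/2$, an orthogonal projector. Since $(T_n\cdot\sigma)v=v$ and $T_n\times T_n'$ is orthogonal to $T_n$,
\begin{equation}\label{v}
\langle v,v'\rangle=0,\qquad |v'|\le Cn^{1-\alpha},\qquad |Pv|=\tfrac12|T-T_n|\le Cn^{-\alpha}.
\end{equation}

Now consider $\psi(t)=e^{-nt/2}h(t,in)u$. It satisfies $\psi'=-nP\psi$, so $(|\psi|^2)'=-2n|P\psi|^2$ and $|\psi|\le1$. Let $g=\langle v,\psi\rangle$, so that $g(0)=1$, and let $x=|1-g(L)|$. Then
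\begin{equation}\label{energy}
\int_0^L|P\psi|^2dt=\frac{1-|\psi(L)|^2}{2n}\le\frac{1-|g(L)|^2}{2n}\le\frac xn .
\end{equation}
On the other hand,
\[
g'=\langle v',P\psi\rangle+\langle(1-P)v',\psi\rangle-n\langle Pv,P\psi\rangle .
\]
In two dimensions, $v'\perp v$ implies $|(1-P)v'|=|v'|\,|Pv|$. So (\ref{v}) gives $|g'|\le Cn^{1-\alpha}|P\psi|+Cn^{1-2\alpha}$. Integrating and using (\ref{energy}),
\begin{equation}\label{x}
x\le Cn^{\frac12-\alpha}\sqrt x+Cn^{1-2\alpha},\qquad\text{whence}\qquad x\le Cn^{1-2\alpha}.
\end{equation}

To return to real $c$, put $h^{(n)}(c)=k_n\exp(cL\,T(0)\cdot\tau)$, so that $h^{(n)}u=e^{-icL/2}v(L)$. The difference of two $\SU$ matrices is a multiple of a unitary matrix, so its norm can be evaluated on $u$:
\[
\|h_e(c)-h^{(n)}(c)\|^2=2-2\,\mathrm{Re}\,\big\langle v(L),\,e^{icL/2}h_e(c)u\big\rangle .
\]
By (\ref{bounds}), the right side extends to a bounded \emph{harmonic} function on the upper half plane. Its value at $in$ is $2-2\,\mathrm{Re}\,g(L)$. The Poisson formula and (\ref{x}) therefore give
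\begin{equation}\label{poisson}
\frac1{2\pi n}\int_{-n}^n\|h_e-h^{(n)}\|^2dc\le\frac1\pi\int_\R\frac{n\,\|h_e-h^{(n)}\|^2}{c^2+n^2}\,dc\le Cn^{1-2\alpha}.
\end{equation}

The norm $\|h^{(n)}-h^{(2n)}\|=\|k_n-k_{2n}\|$ is independent of $c$. Applying (\ref{poisson}) for $n$ and $2n$, and the triangle inequality on $[-n,n]$, we find $\|k_n-k_{2n}\|\le Cn^{1/2-\alpha}$. It is here that $\alpha>1/2$ is needed: along powers of two, $k_n$ converges to a limit $k_e$, with $\|k_n-k_e\|\le Cn^{1/2-\alpha}$. Substituting this in (\ref{poisson}) yields (\ref{key}). Geometrically, $k_e$ is the parallel transport along the curve traced by $T$ on the sphere.

\subsection{Uniqueness above the threshold}
\label{s4.2}

The estimate (\ref{key}) concerns averages over intervals centered at the origin. An invariant mean need not be a limit of such averages, and it might concentrate on the sparse set where $h_e$ and $h_e^\infty$ differ. Dilation invariance excludes this, because the decay in (\ref{key}) is a power law. More precisely:

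\emph{Let $F\in\C(\E)$ be non-negative and Lipschitz. Suppose that $\int_{-y}^yF\le Cy^{1-\eta}$ for some $\eta>0$ and all $y\ge1$. Then $m(F)=0$ for every invariant mean $m$.}

To prove this, fix $\delta>0$ and let $S=\{F>\delta/2\}$. Choose $\rho>0$ so that $F$ varies by at most $\delta/2$ over distances $\rho$. Take $\lambda_1,\dots,\lambda_N$ independent and uniformly distributed in $[1,2]$. For $|x|\ge1$, the probability that $\lambda_ix\in S$ is at most
\[
\frac{\big|S\cap[-2|x|,2|x|]\big|}{|x|}\le C_\delta|x|^{-\eta}.
\]
Fix an integer $q>1/\eta$. The probability that at least $q$ of the points $\lambda_ix$ lie in $S$ is at most $\binom Nq(C_\delta|x|^{-\eta})^q$. This is summable over the points $x\in\rho\mathbb Z$ with $|x|\ge1$. By the Borel--Cantelli lemma, the $\lambda_i$ can be chosen so that, for all but finitely many $x\in\rho\mathbb Z$, fewer than $q$ of the $\lambda_ix$ lie in $S$.

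Every real $c$ is within $\rho/2$ of some $x\in\rho\mathbb Z$, and then $F(\lambda_ic)>\delta$ implies $\lambda_ix\in S$. Dilation invariance and (\ref{limsup}) now give
\[
m(F)=m\Big(\frac1N\sum_iF(\lambda_i\,\cdot)\Big)\le\delta+\frac{q\|F\|_\infty}{N}.
\]
Letting $N\to\infty$ and then $\delta\to0$ proves the claim.

We apply it to $F=\|h_e-h_e^\infty\|^2=\frac12\mathrm{tr}\,(h_e-h_e^\infty)^\dagger(h_e-h_e^\infty)$, with $\eta=2\alpha-1$. It follows that in every invariant representation of $\Alg(\E_\alpha)$,
\begin{equation}\label{rep}
\hat h_e=k_e\Big(\cos\frac{Lc}{2}+2\sin\frac{Lc}{2}\;T(0)\cdot\tau\Big).
\end{equation}
For a piecewise $C^{1,\alpha}$ edge one multiplies these expressions. Hence every polynomial in the holonomies differs from a trigonometric polynomial by a null vector. Translation invariance forces $m(e^{isc})=0$ for $s\ne0$, so $m$ is determined on a dense subalgebra and is unique.

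It also exists. By (\ref{key}), the limit $\lim_{y\to\infty}(2y)^{-1}\int_{-y}^yf$ exists for all polynomials $f$ in the holonomies, hence on all of $\C(\E_\alpha)$, and it is an invariant mean. The exponentials $e^{isc}$ form an orthonormal basis of $L^2(m)$ and are eigenvectors of $\hat p$. This is the Hilbert space $L^2(\RB)$ of \cite{abl} with its triad operator, and (II) is proved.

\subsection{Triad operator at and below the threshold}
\label{s4.3}

To prove (III), we construct edges that resonate with the connection for arbitrarily large $c$. Let $\Phi(t)=t+t^2/2$. For a set $J$ of positive integers, consider the planar edge of unit length with
\begin{equation}\label{edge}
\theta_J(t)=\varepsilon\sum_{i\in J}2^{-i}\cos\big(4^i\Phi(t)\big),\qquad 0\le t\le1 .
\end{equation}
Since $|\theta_J(t)-\theta_J(s)|\le2\varepsilon\sum_i2^{-i}\min(1,4^i|t-s|)\le C|t-s|^{1/2}$, the edge is of class $C^{1,1/2}$. It therefore belongs to all the classes listed in (III).\footnote{The series is modelled on those of Hardy and Littlewood, which have H\"older exponent $1/2$ and Fourier coefficients of modulus $1/n$ \cite[Chapter V]{zyg}. The resonance described below is a Landau--Zener transition \cite{zen}.}

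For $c\ge3$, define an integer $j$ and a number $t_0$ by
\begin{equation}\label{jt}
\tfrac34\,4^j\le c<3\cdot4^j,\qquad t_0=4^{-j}c-1 .
\end{equation}
The local frequency $4^j(1+t)$ of the $j$th term of (\ref{edge}) equals $c$ at the point $t=t_0$. Let $b_J$ be the amplitude (\ref{b}) of this edge. We show in the appendix that, for a suitably small fixed $\varepsilon$ and all sufficiently large $c$,
\begin{align}
&|b_J|\le Cc^{-1/2}&&\text{if } j\notin J,\label{off}\\
&|b_J|\ge\varepsilon/2,\quad \big|b_J'-i(\tfrac12-t_0)\,b_J\big|\le Cc^{-1/4}&&\text{if } j\in J,\ \tfrac14\le t_0\le\tfrac34 .\label{on}
\end{align}
In the second case $b_J$ behaves locally like an eigenvector of $\hat p$, with an eigenvalue $\frac12-t_0$ that depends on $\log c$. Dilation invariance will spread this eigenvalue over an interval.

Let $m$ be \emph{any} invariant mean on $\C(\E)$, and let $b=b_J$ with $J$ the set of all positive integers. We first extend $m$ to an invariant mean on $\BUC$. The states on $\BUC$ which extend $m$ form a non-empty, convex, weak-$\star$ compact set. By the Markov--Kakutani theorem some of them are translation invariant. These form a set of the same kind, preserved by dilations, and a second application of the theorem gives the extension $\tilde m$. The space $L^2(m)$ is a translation invariant subspace of $L^2(\tilde m)$.

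Put $\xi(c)=\log_4|c| \bmod 1$. If $\varphi$ is continuous on the circle $\R/\mathbb Z$, then $\varphi(\xi)$ becomes an element of $\BUC$ once it is modified near $c=0$. By (\ref{limsup}) the modification is immaterial. Dilations rotate the circle, so
\begin{equation}\label{haar}
\tilde m\big(\varphi(\xi)\big)=\int_0^1\varphi\,d\xi .
\end{equation}
Let $\Gamma$ be the arc $\log_4\frac54\le\xi\le\log_4\frac74$, on which $t_0=4^\xi-1$ runs from $\frac14$ to $\frac34$. Choose smooth real functions $\chi$ and $\nu$ on the circle, such that $0\le\chi\le1$, $\chi$ is positive exactly in the interior of $\Gamma$, and $\nu=\frac12-t_0$ on $\Gamma$.

Set $f=\chi(\xi)\,b$. By (\ref{on}) and $b(-c)=\overline{b(c)}$, we have $f'-i\nu(\xi)f\to0$ as $|c|\to\infty$. Since $d\xi/dc\to0$, it follows that $f(c+s)-e^{is\nu(\xi(c))}f(c)\to0$ for each $s$. Therefore
\begin{equation}
\langle f,e^{is\hat p}f\rangle=\tilde m\big(|f|^2e^{is\nu(\xi)}\big).
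\end{equation}
By (\ref{on}) and (\ref{haar}), the functional $\varphi\mapsto\tilde m(|f|^2\varphi(\xi))$ is a measure on $\Gamma$ lying between $\frac14\varepsilon^2\chi^2d\xi$ and $\chi^2d\xi$. The spectral measure of $\hat p$ in the vector $f$ is its image under $\nu$. It is thus equivalent to Lebesgue measure on $[-\frac14,\frac14]$.

Multiplication by $\chi(\xi)$ is a contraction on $L^2(\tilde m)$. It commutes with translations, because $\chi(\xi(c+s))-\chi(\xi(c))\to0$. Hence, for each spectral projector $\Pi$ of $\hat p$,
\[
\|\Pi f\|=\|\chi(\xi)\,\Pi b\|\le\|\Pi b\| .
\]
So the spectral measure of $b$ dominates that of $f$. But $b$ lies in the original space $L^2(m)$. The absolutely continuous spectrum of $\hat p$ on that space therefore contains $[-\frac14,\frac14]$. Since dilations are unitary and rescale $\hat p$, \emph{it is the whole real line}.

It remains to count the invariant states. We use ultrafilters along averaging sets, as is standard for invariant means \cite{chou}. Let $I_n=[\frac34\,4^{n^2},\frac34\,4^{(n+1)^2})$, and let $m_n(f)$ be the average of $f$ over $I_n\cup(-I_n)$ with respect to $dc/|c|$. Both the left end point of $I_n$ and its logarithmic length tend to infinity. Hence, for each free ultrafilter $\mathcal U$ on the positive integers, $m_{\mathcal U}=\lim_{\mathcal U}m_n$ is an invariant mean. It is also invariant under $c\mapsto-c$.

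For a set $B$ of positive integers, let $J(B)$ be the union of the blocks $\{j: n^2\le j<(n+1)^2\}$ with $n\in B$. Equations (\ref{off}) and (\ref{on}) give
\[
m_{\mathcal U}\big(|b_{J(B)}|^2\big)=0\quad\text{if }B\notin\mathcal U,\qquad
m_{\mathcal U}\big(|b_{J(B)}|^2\big)\ge\tfrac14\varepsilon^2\log_4\tfrac75\quad\text{if }B\in\mathcal U .
\]
So $b_{J(B)}$ is represented by the zero operator exactly when $B\notin\mathcal U$. Distinct ultrafilters thus give representations with distinct kernels, which are inequivalent. There are $2^{2^{\aleph_0}}$ free ultrafilters. There cannot be more states than this, because $\BUC$ has only $2^{\aleph_0}$ elements. This completes the proof of (III).

\section{Discussion}
\label{s5}

As the regularity of the edges is lowered, the quantum configuration space and the Hilbert space change at different points. The configuration space is already larger than Fleischhack's for every H\"older exponent $\alpha<1$. The Hilbert space does not change until $\alpha=1/2$. Above that value, residual diffeomorphism invariance removes all the additional structure: an edge is seen only through its length, its initial direction and the transport $k_e$, as in (\ref{rep}). At and below that value uniqueness fails, and none of the invariant states gives the Bohr representation. The almost periodic functions still span a subspace, but holonomies along rough edges lead out of it. The triad, and with it the volume $|\hat p|^{3/2}$, then has no basis of normalizable eigenvectors.

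The exponent has a simple heuristic explanation. The holonomy is most sensitive to fluctuations of the tangent over distances $1/c$, which have size $c^{-\alpha}$. An edge contains about $c$ such stretches, and their effects add in quadrature to give $c^{1-2\alpha}$. The estimate (\ref{key}) makes this count precise, and the edges (\ref{edge}) show that it is attained at $\alpha=1/2$.

Let us compare with the earlier results. The representation of \cite{abl} is more robust than the theorem of \cite{eht} shows, since its uniqueness requires neither analyticity nor asymptotic almost periodicity. The role of dilations is also larger here. For $\AP\oplus C_0$, translation invariance already fixes the mean, whereas section \ref{s4.2} uses dilations a second time. On the other hand, the discreteness of the triad does not follow from holonomies and invariance alone. If the reduced algebra is obtained by restricting all holonomies of a full theory based on $C^1$ paths, that discreteness is lost in every invariant state.

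Several questions remain. We have not identified $\C(\E_\alpha)$ explicitly for $\alpha<1$; in particular, we do not know whether it is all of $\BUC$ for $\alpha\le1/2$. We have not treated anisotropic models. Nor have we studied the Hamiltonian constraint in the representations of section \ref{s4.3}. Finally, our results concern the reduced model only. They suggest that the regularity of edges may matter for the spectra of geometric operators in the full theory too, but they do not establish this.

\appendix
\section{Adiabatic estimates and stationary phase}
\label{sa}

We prove (\ref{off}) and (\ref{on}). Fix $c$, let $j$ and $t_0$ be as in (\ref{jt}), and write $K_i=4^i$ and $K=K_j$. Sums run over $i\in J$. The constants $C$, and those implicit in $O(\cdot)$, are independent of $c$, $J$, $\varepsilon\in(0,1]$ and the parameters $\delta,\Lambda$ introduced below.

\paragraph{A moving frame.}
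Split $\theta_J=\vartheta+\beta$, where $\vartheta$ contains the terms with $i\le j$. Then $|\vartheta'|\le C\varepsilon K^{1/2}$ and $|\beta|\le C\varepsilon K^{-1/2}$. By (\ref{hol}), $h(t,c)=R(\vartheta(t))\,U(t,0)\,R(\vartheta(0))^{-1}$, where $U(t,s)$ is the propagator generated by
\[
M=\begin{pmatrix}-i\kappa&\bar w\\-w&i\kappa\end{pmatrix},\qquad
\kappa=\frac c2\cos\beta,\qquad w=\frac12\big(\vartheta'+ic\sin\beta\big).
\]
Write $U=U(1,0)$. At fixed $j$ we have $\|\partial_cU\|\le\frac12$, and so
\begin{equation}\label{bU}
b_J=U_{21}+O(K^{-1/2}),\qquad b_J'=\partial_cU_{21}+O(K^{-1/2}).
\end{equation}

For any complex $C^1$ function $r(t)$, define
\[
Q=\frac1{\sqrt{1+|r|^2}}\begin{pmatrix}1&-\bar r\\ r&1\end{pmatrix},\qquad
E=r'+w-2i\kappa r+\bar wr^2 .
\]
Then $\|Q-1\|\le|r|$, and the anti-Hermitian matrix $Q^{-1}MQ-Q^{-1}Q'$ has $21$ entry $-E/(1+|r|^2)$. By Duhamel's formula, there is a diagonal unitary matrix $D$ with
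\begin{equation}\label{diag}
\|U(t,s)-D\|\le|r(s)|+|r(t)|+\int_s^t|E| .
\end{equation}

\paragraph{Away from resonance.}
Put $w_0=\frac12(\vartheta'+ic\beta)=\sum_{i,\pm}A_{i\pm}\,e^{\pm iK_i\Phi}$. Explicitly,
\[
A_{i\pm}=\pm\frac{i\varepsilon}4K_i^{1/2}\,\Phi'\quad(i\le j),\qquad
A_{i\pm}=\frac{i\varepsilon}4\,c\,K_i^{-1/2}\quad(i>j).
\]
(The letter $i$ is an index in subscripts and inequalities, and the imaginary unit otherwise.) We choose
\begin{equation}\label{r}
r=i\sum_{i,\pm}B_{i\pm}\,e^{\pm iK_i\Phi},\qquad B_{i\pm}=\frac{A_{i\pm}}{\pm K_i\Phi'-c},
\end{equation}
so that $r'-icr+w_0=i\sum B_{i\pm}'\,e^{\pm iK_i\Phi}$ wherever the denominators do not vanish.

Call the term $(j,+)$ resonant. Since $1\le\Phi'\le2$, the other denominators have modulus at least $c/3$ for $i\le j$, and at least $K_i/4$ for $i>j$. For these terms, $|B|+|B'|$ is at most $C\varepsilon K_i^{1/2}K^{-1}$ and $C\varepsilon KK_i^{-3/2}$, respectively. These bounds sum to $C\varepsilon K^{-1/2}$, and they justify termwise differentiation of (\ref{r}). Furthermore,
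\begin{equation}\label{E}
E=(r'-icr+w_0)+(w-w_0)+ic(1-\cos\beta)\,r+\bar wr^2,
\end{equation}
where $|w-w_0|\le C\varepsilon K^{-1/2}$, $c(1-\cos\beta)\le C$ and $|w|\le C\varepsilon K^{1/2}$.

If $j\notin J$, there is no resonant term. Then $|r|+|E|\le C\varepsilon K^{-1/2}$ on $[0,1]$, and (\ref{diag}) and (\ref{bU}) give (\ref{off}).

From now on let $j\in J$ and $\frac14\le t_0\le\frac34$. The resonant denominator is $K(t-t_0)$. With $d=|t-t_0|\le1$, we obtain
\[
|r|\le C\varepsilon K^{-1/2}d^{-1},\qquad |E|\le C\varepsilon K^{-1/2}d^{-2}.
\]
Hence, if $[s,t]$ does not meet $(t_0-\delta,t_0+\delta)$, there is a diagonal unitary matrix $D$ with
\begin{equation}\label{adiab}
\|U(t,s)-D\|\le C\varepsilon K^{-1/2}\delta^{-1}.
\end{equation}

\paragraph{The amplitude.}
Fix $\Lambda\ge1$ and consider the window $W=\{|t-t_0|\le\Lambda K^{-1/2}\}$, which lies in $[0,1]$ for large $K$. By (\ref{adiab}), $|U_{21}|$ differs by at most $C\varepsilon/\Lambda$ from the modulus of the $21$ entry of the propagator across $W$.

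On $W$ we pass to the interaction picture with respect to the diagonal part of $M$. The $21$ entry of the generator becomes $-w\exp(-2i\int\kappa)$. Since $\int_W|w|\le C\varepsilon\Lambda$, the first order term approximates the propagator with error $C\varepsilon^2\Lambda^2$. Replacing $w$ by $w_0$ and $2\kappa$ by $c$ costs $o(1)$ as $K\to\infty$. Thus
\[
|U_{21}|=\Big|\int_Ww_0\,e^{-ict}dt\Big|+O(\varepsilon/\Lambda)+O(\varepsilon^2\Lambda^2)+o(1).
\]
Integration by parts, with the bounds on $B$ and $B'$, shows that the non-resonant terms contribute $O(K^{-1/2})$ to the integral. In the resonant term,
\[
K\Phi-ct=\tfrac12K(t-t_0)^2-\tfrac12Kt_0^2 .
\]
Substitute $x=K^{1/2}(t-t_0)$. The part of $\Phi'$ that is odd in $x$ integrates to zero, so this term has modulus
\[
\frac\varepsilon4(1+t_0)\,\Big|\int_{-\Lambda}^\Lambda e^{ix^2/2}dx\Big|
=\frac\varepsilon4(1+t_0)\big(\sqrt{2\pi}+O(1/\Lambda)\big).
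\]
Now $\frac14(1+t_0)\sqrt{2\pi}>\frac34$. Choosing first $\Lambda$ large, then $\varepsilon$ small and finally $K$ large, we obtain $|b_J|\ge\varepsilon/2$.

\paragraph{The frequency.}
We have $\partial_cM=-\frac i2\sigma_3+O(K^{-1/2})$, whence
\[
\partial_cU=-\frac i2\int_0^1U(1,t)\,\sigma_3\,U(t,0)\,dt+O(K^{-1/2}).
\]
Apply (\ref{adiab}) with $\delta=K^{-1/4}$. For $t<t_0-\delta$, the matrix $U(t,0)$ commutes with $\sigma_3$ up to $O(K^{-1/4})$. For $t>t_0+\delta$, the same holds for $U(1,t)$. The remaining interval has length $2K^{-1/4}$. Therefore
\[
\partial_cU=-\frac i2\big(t_0\,U\sigma_3+(1-t_0)\,\sigma_3U\big)+O(K^{-1/4}).
\]
The $21$ entry of this equation reads $\partial_cU_{21}=i(\frac12-t_0)\,U_{21}+O(K^{-1/4})$. With (\ref{bU}), this completes the proof of (\ref{on}).

\end{document}
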